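\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Products of eigenfunctions on smooth manifolds]{Failure of spectral
concentration for products of eigenfunctions on smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charron and Pagano showed that on a closed real-analytic manifold, $99\%$ of the
$L^2$ mass of a product of Laplace eigenfunctions lies below a fixed multiple of
the sum of their frequencies. We show that this is false for smooth metrics in
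every dimension $d\geq3$. For a generic small perturbation of the round metric
inside a small ball of $S^d$, there are products of two eigenfunctions whose mass
escapes beyond every fixed multiple.

The proof prescribes the exponential size of the two factors. Its main step is a
construction, at a sequence of shrinking scales, that makes both factors
arbitrarily steep at the point where their product is largest.
\end{abstract}
\maketitle

\section{Introduction}

Consider two real eigenfunctions on a closed connected Riemannian manifold $(M,g)$,
\[
-\Delta_g\varphi_i=\lambda_i^2\varphi_i,\qquad i=1,2.
\]
We call $\lambda_i$ the \emph{frequency} of $\varphi_i$, and write $\Pi_\Lambda$
for the orthogonal projection onto frequencies at most $\Lambda$. On a flat torus
or a round sphere, $\varphi_1\varphi_2$ has no component above
$\lambda_1+\lambda_2$. This paper concerns what remains of that fact for a
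general metric.

For smooth metrics, the part of the product above a constant multiple of
$\lambda_1+\lambda_2$ is
$O((\lambda_1+\lambda_2)^{-\infty})\|\varphi_1\|_2\|\varphi_2\|_2$. Estimates of
this kind are used for nonlinear equations on manifolds \cite{BGT,Hani} and for
low-rank approximation of products \cite{LSS}; see also \cite{St,Wy}. For analytic
metrics the tail is exponentially small \cite{Sa,Ze}. However, the product itself
can be exponentially small compared with $\|\varphi_1\|_2\|\varphi_2\|_2$, and
then a polynomial bound on the tail does not locate its mass. The question is
whether there is a constant $K=K(M,g)$ such that all pairs of eigenfunctions satisfy
\begin{equation}\label{eq:Q}
\|\Pi_{K(\lambda_1+\lambda_2)}(\varphi_1\varphi_2)\|_2^2\geq
0.99\,\|\varphi_1\varphi_2\|_2^2 .
\end{equation}
Charron and Pagano \cite{CP} proved this for real-analytic metrics, also with more
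factors, by comparing exponential decay of the tail with a lower bound for the
norm of the product. Their argument depends on analyticity and leaves the smooth
case open.

Our main result answers the question negatively. Let $g_0$ be the round metric on $S^d$.

\begin{thm}\label{thm:main}
Let $d\geq3$ and let $B\subset S^d$ be a sufficiently small geodesic ball. Let
$\mathcal G$ be the space of smooth metrics equal to $g_0$ outside $B$, with the
$C^\infty$ topology. There is a neighborhood $\mathcal U$ of $g_0$ in $\mathcal G$
such that every $g$ in a residual subset of $\mathcal U$ has the following property.

For every $K\geq1$ there are eigenfunctions $\varphi_1,\varphi_2$ of $\Delta_g$,
with simple eigenvalues and frequencies $\lambda_1<\lambda_2<2\lambda_1$, such that
\begin{equation}\label{eq:bad}
\|\Pi_{K(\lambda_1+\lambda_2)}(\varphi_1\varphi_2)\|_2<K^{-1}\|\varphi_1\varphi_2\|_2 .
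\end{equation}
\end{thm}

Thus \eqref{eq:Q} fails even if $0.99$ is replaced by any positive number. The
Bernstein inequality $\|\nabla(\varphi_1\varphi_2)\|_2\leq
C(\lambda_1+\lambda_2)\|\varphi_1\varphi_2\|_2$ fails as well. Since the
eigenvalues are simple, no choice of eigenbasis avoids the examples. Simplicity
also makes the property open for each $K$, so the constant in the analytic theorem
is unbounded on every $C^\infty$ neighborhood of $g_0$. We do not settle the case
of surfaces.

We now describe the difficulty. We look for eigenfunctions with frequencies
comparable to a large integer $m$ and sizes $e^{mv_1}$, $e^{mv_2}$. Such a function
oscillates at a local frequency of at least $m|\nabla v_i|$, and the product
concentrates where $v_1+v_2$ is largest. We therefore need $|\nabla v_i|$ to be
large at the maximum of $v_1+v_2$. But each $v_i$ must satisfy a subharmonicity
condition along some two-plane containing its gradient, and a sum of subharmonic
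functions has no strict maximum. Two facts get around this. In dimension at least
three, the two-plane can change from point to point. Also, when the two
frequencies have a ratio different from one, the conditions on $v_1$ and $v_2$
refer to slightly different conformal structures on that plane. Together these
give a model pair (Lemma \ref{lem:model}), which we insert at smaller and smaller
scales to raise the gradient without moving the maximum.

To produce eigenfunctions from $v_1,v_2$, we superpose complex wave packets with
random coefficients and absorb the error into the metric. The packets are those of
H\"ormander \cite{Ho}, in the semiclassical form of \cite{DSZ}. Absorbing an error
into the coefficients is a classical device in counterexamples to unique
continuation \cite{Pl}. We claim no novelty for this general scheme; we also recall
it being used to construct large nodal sets, though we could not confirm a
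reference. Here a single metric has to correct two functions at once, and for this
the inequality of the frequencies is used again.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} defines the class of functions $v_i$ and reduces Theorem
\ref{thm:main} to three statements. The steep pair is built in Section
\ref{sec:steep} and turned into eigenfunctions in Section \ref{sec:real}. Appendix
\ref{app:split} makes the eigenvalues simple.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
From now on $d\geq3$ and $M=S^d$. We write $a\lesssim b$ for $a\leq Cb$, and
$\langle X\rangle=(1+|X|^2)^{1/2}$. Cutoff functions are smooth, with values in $[0,1]$.

We perturb metrics as follows. Given a field $A$ of positive $g$-symmetric
endomorphisms, put $J=(\det A)^{1/(d-2)}$ and $g_A=J\,g(A^{-1}\cdot,\cdot)$. Then
\begin{equation}\label{eq:gA}
d\mathrm{vol}_{g_A}=J\,d\mathrm{vol}_g,\qquad
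\Delta_{g_A}u=J^{-1}\Div_g(A\nabla u).
\end{equation}

\subsection{Envelopes}
For $n>0$, a tangent vector $a\neq0$, a symmetric bilinear form $H$ and a unit
vector $\xi\perp a$, set
\[
Q_n(a,H;\xi)=\frac{H(a,a)}{n^2+|a|^2}+H(\xi,\xi).
\]
A smooth function $v$ is \emph{$n$-admissible} at a point if $\nabla v\neq0$ and
$Q_n(\nabla v,\nabla^2v;\xi)>0$ there for some $\xi$. It is \emph{strongly}
$n$-admissible if this holds for every $\xi$. Both conditions are open in $v\in
C^2$ and in $g\in C^1$.

We will use functions that are locally the maximum of finitely many smooth
functions, called \emph{branches}. A branch is \emph{active} at a point if it
attains the maximum there. Such a function is an \emph{$n$-envelope} if its branches
can be chosen to be $n$-admissible wherever they are active.

\subsection{The background harmonics}
View $S^d$ as the unit sphere in $\mathbb C^2\times\R^{d-3}$, and let
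\[
h_1=z_1z_2,\qquad h_2=z_1^2z_2,\qquad n_1=2,\qquad n_2=3,\qquad v_i^0=\log|h_i|.
\]
For each integer $m\geq1$, the function $h_i^m$ is a spherical harmonic with eigenvalue
\begin{equation}\label{eq:lambda}
\lambda_i^2=n_im(n_im+d-1).
\end{equation}
The sum $v_1^0+v_2^0$ attains its maximum at $p=(\sqrt{3/5},\sqrt{2/5},0)$.

Each $v_i^0$ is $n_i$-admissible at $p$. To see this, let $V_i(s)$ be its restriction
to the geodesic $(\cos s,\sin s,0)$, to which its gradient is tangent. At $p$,
\[
V_1'=-V_2'=6^{-1/2},\qquad V_1''=-\tfrac{25}6,\qquad V_2''=-\tfrac{35}6 .
\]
In the directions that rotate $z_1$ and $z_2$, the Hessian equals $-V_i'\tan s$ and
$V_i'\cot s$ respectively. Using the second direction for $v_1^0$ gives
$Q_2=-\frac16+\frac12>0$. Using the first for $v_2^0$ gives $Q_3=-\frac7{66}+\frac13>0$.

After a rotation, $B$ is centered at $p$. We take $B$ and the open set $\mathcal U$
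so small that $v_i^0$ is smooth and $n_i$-admissible on $\overline B$ for every
$g\in\mathcal U$.

\subsection{Reduction of the main theorem}
Fix $g\in\mathcal U$ such that $g-g_0$ is supported in a closed ball $E\subset B$
centered at $p$. A \emph{peaked pair} is a pair of functions $(v_1,v_2)$ on $M$ such that
\begin{enumerate}
\item[(i)] $v_i$ is an $n_i$-envelope on $B$ for the metric $g$;
\item[(ii)] $v_i\geq v_i^0$, with strict inequality on $E$ and equality outside a
compact subset of $B$;
\item[(iii)] $v_1,v_2$ are smooth near $p$, and $v_1+v_2$ attains its maximum on
$M$ only at $p$.
\end{enumerate}
Its \emph{slope} is $G=|\nabla v_1(p)|=|\nabla v_2(p)|>0$. The pair is \emph{strong}
if each $v_i$ is strongly $n_i$-admissible at $p$. Peaked pairs exist: take
$v_i=v_i^0+\eps\chi$ with $\eps$ small, where $\chi\in C_c^\infty(B)$ is
nonnegative, positive on $E$, and largest only at $p$.

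\begin{prop}[Steep peaks]\label{prop:steep}
There are strong peaked pairs of arbitrarily large slope.
\end{prop}

\begin{prop}[Realization]\label{prop:real}
Suppose there is a strong peaked pair of slope $G$, and let $k\geq1$. For all large
$m$ there are a smooth metric $g_m$ and real eigenfunctions $\varphi_1,\varphi_2$
of $\Delta_{g_m}$, with eigenvalues \eqref{eq:lambda}, such that $g_m-g$ has
compact support in $B$ and, as $m\to\infty$,
\[
\|g_m-g\|_{C^k}\to0,\qquad
\frac{\|\Pi_{Gm}(\varphi_1\varphi_2)\|_2}{\|\varphi_1\varphi_2\|_2}\to0 .
\]
The projection and the $L^2$ norms are those of $g_m$.
\end{prop}

\begin{lem}[Splitting]\label{lem:split}
Let $g$ be a smooth metric with $g-g_0$ compactly supported in $B$, and let
$\varphi_1,\varphi_2$ be real eigenfunctions with distinct positive eigenvalues.
There are metrics in $\mathcal G$ tending to $g$ that have simple eigenvalues
tending to these two, with eigenfunctions tending to $\varphi_1,\varphi_2$ in $C^\infty$.
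\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal O_K\subset\mathcal U$ be the set of metrics having a pair as in the
theorem for a given $K$. The left side of \eqref{eq:bad} is upper semicontinuous in
the metric, the frequencies and the eigenfunctions, because $\Pi_\Lambda$
corresponds to a closed spectral interval. Simple eigenvalues and their
eigenfunctions depend continuously on the metric. Hence $\mathcal O_K$ is open.

Metrics with $g-g_0$ compactly supported in $B$ are dense in $\mathcal U$, since
$g-g_0$ vanishes to infinite order on $\partial B$ for every $g\in\mathcal G$. For
such a metric, apply Proposition \ref{prop:steep} with $G\geq6K$, and then
Proposition \ref{prop:real}. Since $\lambda_1+\lambda_2=5m+O(1)$ and
$\lambda_2/\lambda_1\to3/2$, the resulting pair satisfies \eqref{eq:bad} and
$\lambda_1<\lambda_2<2\lambda_1$ for large $m$. Lemma \ref{lem:split} makes the
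eigenvalues simple while preserving these strict inequalities. As $k$ is arbitrary,
$\mathcal O_K$ is dense. By Baire's theorem, $\bigcap_{K\in\mathbb N}\mathcal O_K$
is a dense $G_\delta$ subset of $\mathcal U$.
\end{proof}

\section{Steepening the peak}\label{sec:steep}

We first deduce Proposition \ref{prop:steep} from a statement in Euclidean space,
and then prove that statement. Write $X=(x,X')\in\R\times\R^{d-1}$, let $e_x$ be the
first coordinate vector, and fix $\rho=3/4$.

\begin{lem}[Model pair]\label{lem:model}
Let $c_1>c_2>0$. There are functions $\psi_1,\psi_2$ on $\R^d$, each locally a
maximum of finitely many smooth branches, with the following properties.
\begin{enumerate}
\item[(a)] Every branch $\beta$ of $\psi_i$ active at $X$ satisfies
$|D^j\beta(X)|\lesssim\langle X\rangle^{\rho-j}$ for $j\leq2$, and
\begin{equation}\label{eq:cone}
c_i\,\partial_x^2\beta(X)+\max_{\xi\perp e_x,\ |\xi|=1}\partial_\xi^2\beta(X)
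\gtrsim\langle X\rangle^{\rho-2}.
\end{equation}
\item[(b)] Both functions are smooth near $0$ and vanish at $0$. Moreover,
$\psi_1+\psi_2\leq0$ on $\R^d$ and $\partial_x\psi_1(0)>0$.
\end{enumerate}
\end{lem}

\subsection{Raising the slope}
Given a peaked pair of slope $G$, we use normal coordinates at $p$ in which
$\nabla v_1(p)=Ge_x=-\nabla v_2(p)$. Put
\[
c_i(G)=\frac{G^2}{n_i^2+G^2},
\]
so that $c_1(G)>c_2(G)$ and
$Q_{n_i}(\pm Ge_x,H;\xi)=c_i(G)H(e_x,e_x)+H(\xi,\xi)$.

\begin{lem}\label{lem:strong}
For every peaked pair there is a strong peaked pair of the same slope.
\end{lem}

\begin{proof}
Let $c=\frac12(c_1(G)+c_2(G))$ and $H_*(X,X)=x^2-c|X'|^2$. For every $\xi$,
\[
Q_{n_1}(Ge_x,H_*;\xi)=Q_{n_2}(-Ge_x,-H_*;\xi)=\tfrac12(c_1(G)-c_2(G))>0 .
\]
So adding $TH_*$ and $-TH_*$ to the two Hessians at $p$ preserves admissibility for
all $T\geq0$, and gives strong admissibility for some $T=T_0$.

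Given $\eps>0$, choose a smooth function $T(s)\in[0,T_0]$, equal to $T_0$ near $0$
and to $0$ for $s\geq\eps$, with $|sT'|+|s^2T''|\leq\eps$. A slowly varying function
of $\log s$ will do. Then $q=\frac12T(|X|)H_*(X,X)$ satisfies $|q|+|\nabla q|=O(\eps)$
and $\nabla^2q=T(|X|)H_*+O(\eps)$. For small $\eps$, the pair $(v_1+q,v_2-q)$ is
strong and peaked. Its sum and its slope are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steep}]
By Lemma \ref{lem:strong}, it suffices to show that the supremum $G_*$ of the slopes
of peaked pairs is infinite. Suppose it is finite, and apply Lemma \ref{lem:model}
with $c_i=c_i(G_*)$. Let $\delta>0$ be small, depending only on $G_*$ and the model.
Choose a strong peaked pair whose slope satisfies
\begin{equation}\label{eq:near}
G>G_*-\delta\min\{1,\partial_x\psi_1(0)\}.
\end{equation}
Let $V$ be a small closed coordinate ball about $p$, on which $v_i$ is smooth,
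strongly admissible and larger than $v_i^0$. We also require that on $V$ the metric
and the gradients $\nabla v_i$ are within $\delta$ of their values at $p$. With a
cutoff $\chi$ supported in $V$ and equal to $1$ near $p$, set
\[
v_i^\eps=v_i+\delta\eps\,\chi(X)\,\psi_i(X/\eps).
\]
The perturbation tends to zero uniformly as $\eps\to0$, so (ii) persists. Property
(iii) follows from (b).

We check (i) for small $\eps$. Where $\chi\neq1$, the active branches of the
perturbation are $O(\eps^{1-\rho})$ with two derivatives, and admissibility persists.
Where $\chi=1$, an active branch has gradient $a$ and Hessian $H$ with
\[
a=\nabla v_i+O(\delta\langle X/\eps\rangle^{\rho-1}),\qquad
H=\nabla^2v_i+H'+O(\eps^{1-\rho}),
\]
where $H'=\delta\eps^{-1}D^2\beta(X/\eps)$. The last error comes from the Christoffel
symbols, which are $O(|X|)$. Since $a=\pm G_*e_x+O(\delta)$, property (a) gives, for
$\delta$ small enough, a unit vector $\xi\perp a$ with
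\[
Q_{n_i}(a,H';\xi)\gtrsim\delta\eps^{-1}\langle X/\eps\rangle^{\rho-2}.
\]
By strong admissibility there is an $L$, independent of $\eps$, such that
$Q_{n_i}(a,\nabla^2v_i;\xi)$ has a positive lower bound, uniformly in $\xi$, for
$|X|\geq L\eps$. For $|X|\leq L\eps$ this quantity is bounded, while the contribution
of $H'$ tends to $+\infty$. In both cases $Q_{n_i}(a,H;\xi)>0$.

The new pair is therefore peaked. Its slope is at least
$G+\delta\partial_x\psi_1(0)$, which exceeds $G_*$ by \eqref{eq:near}. This is a
contradiction.
\end{proof}

\subsection{The model pair}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Rescaling $x$, we may assume $c_1=1>c_2$. Write $X=(Z,y)$, with $Z=(x,z)\in\R^2$ and
$y\in\R^{d-2}$. Let $(r,\theta)$, $|\theta|\leq\pi$, be polar coordinates for $Z$, and put
\[
t=|y|/r,\qquad \Delta_Z=\partial_x^2+\partial_z^2,\qquad L=c_2\partial_x^2+\partial_z^2 .
\]
We first build functions $\Psi_1,\Psi_2$, homogeneous of degree $\rho$. Away from the
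origin their sum will be negative, and their active branches will make the left side
of \eqref{eq:cone} positive.

\emph{Step 1: the plane $y=0$.}
Let $(r',\theta')$ be polar coordinates for $(x/\sqrt{c_2},z)$, in which $L$ is the
Laplacian. Since $c_2<1$, the sector $|\theta|\geq2\pi/3$ becomes
$|\theta'|\geq\theta_*$ with $\theta_*>2\pi/3$. On this sector $\cos\rho\theta'$ is
strictly negative. The periodic extension of $\cos\rho\theta'$ from $[-\pi,\pi]$ has
a convex corner at $\pi$. Adding a small positive constant and mollifying, we obtain
a smooth periodic $b$ with $b''+\rho^2b>0$ and $b<0$ for $\theta_*\leq|\theta'|\leq\pi$.
Thus $w_2=(r')^\rho b(\theta')$ satisfies $Lw_2>0$, and $w_2<0$ for $|\theta|\geq2\pi/3$.

Multiplying $w_2$ by a small positive constant, we arrange that
$w_2<r^\rho\cos\rho\theta$ for $|\theta|\leq2\pi/3$. By continuity there are
$\eps_0>0$ and $\theta_1\in(2\pi/3,\pi)$, and a function $w_1$, smooth on
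$\R^2\setminus\{0\}$ and homogeneous of degree $\rho$, such that
\begin{equation}\label{eq:wall}
w_1=r^\rho(2\eps_0-\cos\rho\theta)\ \text{ for }|\theta|\leq\theta_1,
\qquad w_1+w_2<0\ \text{ on }\R^2\setminus\{0\}.
\end{equation}

\emph{Step 2: extending $w_1$.}
Let $\gamma(t)=t^2/(1+t^2)$. There is a constant $C_0$ with
$|(\rho-t\partial_t)^2\gamma|\leq C_0\gamma$. Choose a smooth periodic function
$\kappa\geq1$ equal to $\cosh(\sqrt{C_0+1}\,(\theta-\pi))$ on $[\pi/2,3\pi/2]$, and
set $T=r^\rho\gamma(t)\kappa(\theta)$. Then
\[
\Delta_ZT=r^{\rho-2}\big(\kappa\,(\rho-t\partial_t)^2\gamma+\gamma\kappa''\big).
\]
Hence $|\Delta_ZT|\lesssim\gamma r^{\rho-2}$ everywhere, and $\Delta_ZT\geq\gamma
r^{\rho-2}$ for $|\theta|\geq\pi/2$. Also
$(\partial_x^2+\partial_{y_1}^2)T=r^{\rho-2}(2\kappa+O(t^2))$, which is at least
$r^{\rho-2}$ for $t\leq t_1$ if $t_1>0$ is small. For large $A_1$, the function
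$S_0=w_1+A_1T$ is therefore positive on $\{t=1\}$ and satisfies
\begin{equation}\label{eq:S0}
\begin{aligned}
(\partial_x^2+\partial_{y_1}^2)S_0&>0&&\text{for }t\leq t_1,\\
\Delta_ZS_0&>0&&\text{for }t\geq t_1,\ |\theta|\geq\pi/2 .
\end{aligned}
\end{equation}

A second branch covers the remaining region. Choose $\alpha<\rho$ with
$\alpha\theta_1>\pi/2$, and let $f(\theta)=\cos\alpha\theta-\frac12\cos\alpha\theta_1$.
Then $f''+\alpha^2f$ is a positive constant, $f>0$ for $|\theta|\leq\pi/2$, and
$f(\pm\theta_1)<0$. For $|\theta|\leq\theta_1$ define
\[
S_1=S_0-\eps_0r^\rho+A_2|y|^{\rho-\alpha}r^\alpha f(\theta).
\]
By \eqref{eq:wall},
\[
r^{2-\rho}\Delta_ZS_1\geq\eps_0\rho^2-CA_1\gamma(t)+A_2t^{\rho-\alpha}(f''+\alpha^2f).
\]
Since $\gamma(t)\leq t^{\rho-\alpha}$, this is positive for large $A_2$. For large
$A_2$ we also have $S_1>S_0$ when $t\geq t_1$ and $|\theta|\leq\pi/2$. On the other
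hand, $S_1<S_0$ near $y=0$ and near $|\theta|=\theta_1$.

Let $S=\max(S_0,S_1)$ for $|\theta|\leq\theta_1$, and $S=S_0$ otherwise. On $Z\neq0$,
this is locally a maximum of smooth branches, and $S_0$ is active only in the regions
listed in \eqref{eq:S0}. The function $S$ extends continuously by zero to $Z=0$. Define
\[
\Psi_1=S\ \text{ for }t\leq1,\qquad
\Psi_1=\max(S,\eps_1|X|^\rho)\ \text{ for }1\leq t\leq\infty,
\]
with $\eps_1>0$ so small that $S>\eps_1|X|^\rho$ on $\{t=1\}$. Near
$\{Z=0\}\setminus\{0\}$ only the new branch is active, and $\Delta_Z|X|^\rho>0$. So
every active branch of $\Psi_1$ makes the left side of \eqref{eq:cone} positive.
Note that $\Psi_1=w_1$ on $y=0$.

\emph{Step 3: extending $w_2$.}
Let $\eta\in C_c^\infty(\R^2)$ be even and nonnegative, with integral $1$, and set
\[
\widetilde w_2(Z,y)=\int w_2(Z+|y|Y)\,\eta(Y)\,dY .
\]
This function is homogeneous of degree $\rho$ and equals $w_2$ on $y=0$. It is smooth
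off the origin; near $y=0$ this holds because it is a smooth even function of $|y|$.
The distribution $Lw_2$ is a positive locally integrable function, so
$L\widetilde w_2\gtrsim|X|^{\rho-2}$. By \eqref{eq:wall} and homogeneity,
$\Psi_1+\widetilde w_2<A_3|y|^\rho$ off the origin for large $A_3$. Put
\[
\Psi_2=\widetilde w_2-A_3(|y|^2+\eps_2^2r^2)^{\rho/2}.
\]
The second $Z$-derivatives of the last term are $O(A_3\eps_2^\rho|X|^{\rho-2})$. For
small $\eps_2$ we thus have $L\Psi_2\gtrsim|X|^{\rho-2}$ and
$\Psi_1+\Psi_2\leq-c|X|^\rho$ with $c>0$.

\emph{Step 4: the origin.}
Let $\psi_2$ be the convolution of $\Psi_2$ with a nonnegative mollifier. With $e$ a
unit vector in the $y$ variables, let
\[
\psi_1(X)=\max\big(\Psi_1(X),\ \Psi_1(X+e)-\eps_1/2\big).
\]
Since $\Psi_1(0)=0$ and $\Psi_1(\pm e)=\eps_1$, each of the two terms is inactive near
its singular point. Homogeneity and compactness of the unit sphere now give (a). The
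differences $\psi_i-\Psi_i$ are bounded, so $\psi_1+\psi_2$ attains a maximum. After
a translation, it does so at $0$.

Choose a branch $\beta_i$ of $\psi_i$ active at $0$. In a small ball about $0$, replace
$\psi_i$ by $\max(\psi_i,\beta_i+\tau-\eps_3|X|^2)$. Here $\eps_3$ is small enough to
preserve \eqref{eq:cone}, and $\tau>0$ is so small that the new branch is inactive
near the boundary of the ball. Each function increases by at most $\tau$, and by
exactly $\tau$ at $0$. So the sum is still maximal at $0$, and both functions are now
smooth there.

If $\partial_x\psi_1(0)=0$, add to $\psi_1$ and subtract from $\psi_2$ a small test
function whose $x$-derivative at $0$ is nonzero. If $\partial_x\psi_1(0)<0$, reflect
$x$ in both functions. These operations preserve (a). Subtracting the constants
$\psi_i(0)$ gives (b).
\end{proof}

\section{From envelopes to eigenfunctions}\label{sec:real}

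We now prove Proposition \ref{prop:real}. Fix a strong peaked pair of slope $G$, and
let $v_*=v_1(p)+v_2(p)$. Choose concentric balls $E\subset B_1\Subset B_2\Subset
B_3\Subset B$, with $v_i=v_i^0$ outside $B_1$. Write $P_i=\Delta_g+\lambda_i^2$, with
$\lambda_i$ as in \eqref{eq:lambda}.

Choose a constant $L_0$ so large that the Lipschitz functions $\max(v_i,-L_0)$ agree
with $v_i$ near $\overline B$, and their sum is still maximal only at $p$. Let
$\tilde v_i$ be their mollifications at scale $1/m$, and put $W_i=e^{m\tilde v_i}$.
Then $W_i$ is comparable to $e^{mv_i}$ on $B$, and $|\nabla^jW_i|\lesssim m^jW_i$.

Let $N$ be a large integer, to be chosen in terms of $k$ and $d$. A family of
functions is \emph{tame} if its $C^j$ norm is $O(m^{C_j})$ for every $j$, where $C_j$
depends only on $j$ and $d$. It is \emph{small} if it is $m^{-N}$ times a tame family.
Implied constants may depend on $N$ and on the pair, but not on $m$.

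\subsection{Wave packets}
We drop the index $i$ for the moment. For each $q\in\overline{B_1}$, choose a branch of
$v$ active at $q$, with gradient $a$ and Hessian $H$ there, and a unit vector
$\xi\perp a$ with $Q_n(a,H;\xi)>0$. By compactness, we may assume that $|a|$ and $Q_n$
are bounded below and that the branches come from a finite family.

Near $p$ we make a particular choice. Since the pair is strong and $d\geq3$, we can
take the vectors $\xi_1(q),\xi_2(q)$ to be continuous near $p$, with
\begin{equation}\label{eq:orth}
\xi_1(p)\perp\xi_2(p).
\end{equation}
Put $\Xi=(n^2+|a|^2)^{1/2}\xi$ and $\zeta=a+\mathrm i\,\Xi$.

\begin{claim}\label{cl:packet}
For every sufficiently small $r_0>0$ there are functions $U_q=b_qe^{m\Phi_q}$,
supported within distance $r_0$ of $q$, such that $PU_q/W$ is small and
\[
\Phi_q(q)=v(q),\qquad\nabla\Phi_q(q)=\zeta,\qquad b_q(q)=1,\qquad
\Re\Phi_q\leq v\ \text{ on }\supp b_q .
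\]
All derivatives of $b_q$ and $\Phi_q$ are bounded uniformly in $q$ and $m$.
\end{claim}

\begin{proof}
Use normal coordinates at $q$. Let $R=H-\tau I$, where
\[
\tau=\frac{H(a,a)+H(\Xi,\Xi)}{|a|^2+|\Xi|^2}\gtrsim1 .
\]
Then $R(a,a)+R(\Xi,\Xi)=0$. This is the compatibility condition for a real symmetric
matrix $R'$ with $R'a=-R\Xi$ and $R'\Xi=Ra$. With such a matrix,
$(R+\mathrm iR')\zeta=0$. Since also $\zeta\cdot\zeta=-n^2$, the polynomial
\[
\Phi=v(q)+\zeta\cdot X+\tfrac12(R+\mathrm iR')X\cdot X
\]
solves $g(\nabla\Phi,\nabla\Phi)+n^2=O(|X|^2)$.

The operator $\zeta\cdot\partial$ maps homogeneous polynomials of degree $j+1$ onto
those of degree $j$, with a right inverse bounded uniformly in $q$. Adding terms of
degree at least three to $\Phi$, we improve the error to $O(|X|^\ell)$, where
$\ell=2N+4$. In the same way we find polynomials $b^0,\dots,b^\ell$ with $b^0(0)=1$,
$b^j(0)=0$ for $j\geq1$, and
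\[
\big(2g(\nabla\Phi,\nabla\,\cdot\,)+\Delta\Phi+n(d-1)\big)b^j+\Delta b^{j-1}
=O(|X|^\ell),\qquad b^{-1}=0 .
\]
Let $b_q$ be $\sum_jm^{-j}b^j$ times a cutoff at radius $r_0$. The chosen branch lies
below $v$, so $\Re\Phi\leq v-\tau|X|^2/4$ on the support. Hence
\[
|PU_q|/W\lesssim(m^2|X|^\ell+m^{-\ell})e^{-m\tau|X|^2/4}\lesssim m^{-N},
\]
and each derivative costs at most a factor $m$.
\end{proof}

We take $r_0$ so small that all packets are supported in $B_2$. We also use
$U_0=(1-\chi_0)h^m$, where the cutoff $\chi_0$ equals $1$ near $E$ and has compact
support in $\{v>v^0\}$. The metric is round on $\supp U_0$. So $PU_0$ is supported in
$\supp\chi_0$, where it is exponentially small relative to $W$.

Let $\mathcal N$ be a $1/m$-net in $\overline{B_1}$ with $O(m^d)$ points, and define
\begin{equation}\label{eq:u}
u_i=\Re\sum_{q\in\mathcal N\cup\{0\}}\omega_{i,q}U_{i,q},\qquad|\omega_{i,q}|\leq1 .
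\end{equation}
Then $u_i/W_i$ is tame, $f_i:=P_iu_i$ is supported in $B_2$, and $f_i/W_i$ is small.
The metric can be corrected only where the tame function
\[
D=\frac{(u_1u_2)^2\,|\nabla u_1\wedge\nabla u_2|^2}{(W_1W_2)^4}
\]
is not too close to zero.

\begin{claim}\label{cl:random}
For large $m$, the coefficients can be chosen so that
$\{y\in B:D(y)<m^{-24d}\}$ has measure at most $m^{-2d}$.
\end{claim}

\begin{proof}
Take the coefficients independent and uniform in the unit disc. Fix $y\in B$. One
term $U$ in \eqref{eq:u} satisfies
\[
|U(y)|\gtrsim W_i(y),\qquad\nabla U(y)=mU(y)(\zeta+O(1/m)),
\]
where $\Re\zeta$ and $\Im\zeta$ are orthogonal, with lengths bounded above and below.
Indeed, use the nearest packet if $y\in\overline{B_1}$, and $U_0$ otherwise.

Condition on all coefficients except that of $U$. Then $|u_i(y)|<\eps W_i(y)$ has
probability $O(\eps)$. The gradient $\nabla u_i(y)$ is spread over a two-dimensional
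ellipse with axes $\gtrsim mW_i(y)$. So it lies within $\eps W_i(y)$ of any given
line with probability $O(\eps)$. Apply this to $\nabla u_2(y)$ with any line through
zero, and then to $\nabla u_1(y)$ with the line spanned by $\nabla u_2(y)$. We obtain
$\mathbb P(D(y)<\eps^8)\lesssim\eps$. Take $\eps=m^{-3d}$ and integrate in $y$.
\end{proof}

\subsection{Moving the error}
Fix such coefficients. We next move the error $f_i$ away from the set where $D$ is
close to zero. Let
\[
\Gamma=m^4\chi_1\,\vartheta(m^{24d}D),
\]
where the cutoff $\chi_1\in C_c^\infty(B)$ equals $1$ on $B_3$, and the cutoff
$\vartheta$ vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$.

\begin{claim}\label{cl:move}
For large $m$, the equation $(P_i+\mathrm i\Gamma)w_i=f_i$ has a smooth solution on
$M$, and $w_i/W_i$ is small.
\end{claim}

\begin{proof}
Drop the index. It suffices to prove that
\begin{equation}\label{eq:apriori}
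\|w/W\|_2\lesssim\|f/W\|_2
\end{equation}
whenever $(P+\mathrm i\Gamma)w=f$ is supported in $B_2$. Taking $f=0$ then gives
injectivity, and hence solvability by the Fredholm alternative. The derivative bounds
follow from elliptic estimates for $w/W$, whose equation has principal part
$\Delta_g$ and tame lower-order coefficients.

On $B_3$ we have $\Gamma=m^4$ outside a set of measure $m^{-2d}$. The H\"older and
Sobolev inequalities therefore give
\[
m^4\|F\|_2^2\lesssim\|\nabla F\|_2^2+\int\Gamma|F|^2,\qquad F\in H_0^1(B_3).
\]
Let $\eta$ be a real Lipschitz function with compact support in $B_3$. Multiplying the
equation by $\eta^2\bar w$ and taking real and imaginary parts, we get
\begin{align*}
\|\nabla(\eta w)\|_2^2&\leq\|w\nabla\eta\|_2^2+\lambda^2\|\eta w\|_2^2
+\|\eta f\|_2\|\eta w\|_2,\\
\int\Gamma|\eta w|^2&\leq2\|\nabla(\eta w)\|_2\|w\nabla\eta\|_2+\|\eta f\|_2\|\eta w\|_2 .
\end{align*}
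Since $\lambda^2\lesssim m^2$, it follows that
$m^2\|\eta w\|_2+\|\nabla(\eta w)\|_2\lesssim\|w\nabla\eta\|_2+\|\eta f\|_2$. Take
$\eta=\chi e^\phi$, with a cutoff $\chi\in C_c^\infty(B_3)$ and
$|\nabla\phi|\leq m^{3/2}$. The term containing $\nabla\phi$ is absorbed on the left, so
\begin{equation}\label{eq:agmon}
\|\chi e^\phi w\|_{H^1}\lesssim\|e^\phi w\nabla\chi\|_2+\|e^\phi f\|_2 .
\end{equation}

Fix a closed concentric shell $\Sigma\subset B_3\setminus\overline{B_2}$, and take
$\chi=1$ on an open concentric ball containing $\Sigma$. Let $\chi_e$ be a cutoff
that vanishes on the inner side of $\Sigma$ and equals $1$ on the outer side. With
$\phi=-m^{3/2}\dist(\cdot,\Sigma)$, estimate \eqref{eq:agmon} gives
\begin{equation}\label{eq:shell}
\|w\|_{H^1(\Sigma)}\lesssim e^{-cm^{3/2}}(\|\chi_ew\|_2+\|f\|_2).
\end{equation}
Next, $(P+\mathrm i\Gamma)(\chi_ew)=[\Delta,\chi_e]w$ is supported in $\Sigma$. Pairing
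with $\chi_ew$ and taking imaginary parts gives
$\int\Gamma|\chi_ew|^2\lesssim\|w\|_{H^1(\Sigma)}^2$. Hence
\begin{equation}\label{eq:ext}
\|P(\chi_ew)\|_2\lesssim m^2\|w\|_{H^1(\Sigma)} .
\end{equation}

The metric is round on $\supp\chi_e$. Let $Y$ be the projection of $\chi_ew$ onto the
round spherical harmonics with eigenvalue $\lambda^2$. Distinct round eigenvalues
differ by at least $1$, so $\|\chi_ew-Y\|_2\lesssim\|P(\chi_ew)\|_2$. By \cite{DF}, an
eigenfunction of frequency $\lambda$ on a closed connected manifold has at least a
fraction $C^{-1}e^{-C\lambda}$ of its $L^2$ norm on any fixed ball. We apply this to
$Y$ and the ball $B_2$, on which $\chi_ew=0$, and find
\[
\|\chi_ew\|_2\lesssim e^{Cm}\|P(\chi_ew)\|_2 .
\]
Together with \eqref{eq:shell} and \eqref{eq:ext}, this gives
$\|\chi_ew\|_2\lesssim e^{-cm^{3/2}/2}\|f\|_2$. Finally, use \eqref{eq:agmon} with
$e^\phi=1/W$. Since $e^{-Cm}\leq W\leq e^{Cm}$, we obtain \eqref{eq:apriori}.
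\end{proof}

\subsection{Correcting the metric}
Set $\varphi_i=u_i-\Re w_i$. Then $(\varphi_i-u_i)/W_i$ is small, and
\[
P_i\varphi_i=-\Gamma\Im w_i .
\]
Consider the open neighborhood $\Omega=B\cap\{D>\frac14m^{-24d}\}$ of $\supp\Gamma$.
If $N$ is large, then $|\varphi_i|/W_i$ and
$|\nabla\varphi_1\wedge\nabla\varphi_2|/(W_1W_2)$ are at least $m^{-C}$ on $\Omega$,
with $C=C(d)$. Hence the functions
\[
q_i=\frac{P_i\varphi_i}{\lambda_i^2\varphi_i},
\]
extended by zero outside $\Omega$, are smooth, small and supported in $\supp\Gamma$.

On $\Omega$, let $e$ be the vector field in the span of
$\nabla\varphi_1,\nabla\varphi_2$ determined by
\[
g(e,\nabla\varphi_i)=\lambda_i^2\varphi_i,\qquad i=1,2,
\]
and let $\pi^\perp$ be the projection onto the orthogonal complement of that span.
Both are tame. Define
\[
s=\frac{q_2-q_1}{\lambda_1^2-\lambda_2^2},\qquad
J=1-q_1-\lambda_1^2s-\Div(se),\qquad
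s'=J(1+s|e|^2)^{-1/(d-2)}-1,
\]
and $A=I+s\,e\otimes e+s'\pi^\perp$. Then $A-I$ is small and supported in
$\supp\Gamma$. Moreover, $\det A=(1+s|e|^2)(1+s')^{d-2}=J^{d-2}$. For $i=1,2$,
\begin{align*}
\Div(A\nabla\varphi_i)+\lambda_i^2J\varphi_i
&=P_i\varphi_i+\lambda_i^2\Div(s\varphi_ie)+\lambda_i^2(J-1)\varphi_i\\
&=\lambda_i^2\varphi_i\big(q_i+\lambda_i^2s+\Div(se)+J-1\big)=0,
\end{align*}
because $q_1+\lambda_1^2s=q_2+\lambda_2^2s$. By \eqref{eq:gA}, both $\varphi_i$ are
exact eigenfunctions of the smooth metric $g_m=g_A$. Taking $N$ large makes
$g_m\to g$ in $C^k$. We may assume that $k$ is large in terms of $d$.

\subsection{The spectrum of the product}
On the ball of radius $1/m$ about $p$, the weight $W_1W_2$ is comparable to
$e^{mv_*}$. By Claim \ref{cl:random}, at least half of this ball lies in $\Omega$. Thus
\begin{equation}\label{eq:lower}
\|\varphi_1\varphi_2\|_2\gtrsim m^{-C_*}e^{mv_*},\qquad C_*=C_*(d).
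\end{equation}

Let $\chi$ be a cutoff equal to $1$ near $p$, with small support contained in $E$.
Since $p$ is the only maximum of the sum of the envelopes, for large $N$ we have
\begin{equation}\label{eq:local}
\|\varphi_1\varphi_2-\chi u_1u_2\|_2\lesssim m^{-C_*-1}e^{mv_*}.
\end{equation}
The terms $U_{i,0}$ vanish on $\supp\chi$. So $\chi u_1u_2$ is a sum of $O(m^{2d})$
terms $be^{m\Theta}$, where $b$ and $\Theta$ have uniformly bounded derivatives and
$\Re\Theta\leq v_*$ on $\supp b$. If $r_0$ and $\supp\chi$ are small enough, then on
$\supp b$ the gradient $\nabla\Theta$ is as close as we wish to one of the vectors
$\mathrm i(\pm\Xi_1(p)\pm\Xi_2(p))$. Here the real parts cancel, because
$\nabla v_1(p)=-\nabla v_2(p)$. By \eqref{eq:orth},
$|\Xi_1(p)\pm\Xi_2(p)|^2=13+2G^2$. Hence, for $0\leq\nu\leq Gm$ and large $m$,
\[
\Re F_\nu\leq-G^2\ \text{ on }\supp b,\qquad
F_\nu:=g_m^{-1}(d\Theta,d\Theta)+\nu^2/m^2 .
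\]

Let $e_\nu$ be a normalized eigenfunction of $\Delta_{g_m}$ of frequency $\nu\leq Gm$.
We have
\[
be^{m\Theta}=(\Delta_{g_m}+\nu^2)\Big(\frac{b\,e^{m\Theta}}{m^2F_\nu}\Big)
+m^{-1}\tilde b\,e^{m\Theta},
\]
where $\tilde b$ is supported in $\supp b$ and obeys the same bounds as $b$, with the
loss of finitely many derivatives. The first term on the right is orthogonal to
$e_\nu$. Repeating this $j$ times, with $k$ large in terms of $j$, gives
\[
|\langle\chi u_1u_2,e_\nu\rangle|\lesssim m^{2d-j}e^{mv_*}.
\]
There are $O(m^d)$ eigenvalues with $\nu\leq Gm$. Choosing $j>C_*+3d+1$, we obtain
$\|\Pi_{Gm}(\chi u_1u_2)\|_2\lesssim m^{-C_*-1}e^{mv_*}$. With \eqref{eq:lower} and
\eqref{eq:local}, this proves Proposition \ref{prop:real}.\qed

\appendix
\section{Splitting the eigenvalues}\label{app:split}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Normalize $\varphi_i$ in $L^2$, and let $\mathcal E_i$ be its real eigenspace. For
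$w\in\mathcal E_i$, put
\[
T_i(w)=dw\otimes dw-\frac{\lambda_i^2}{d-2}\,w^2g .
\]
Let $H$ be a smooth symmetric tensor with compact support in $B$, and take $A=I+tH$ in
\eqref{eq:gA}. The first variation of the eigenvalue is the quadratic form
$q_i^H(w)=\int\langle H,T_i(w)\rangle$ on $\mathcal E_i$. By analytic perturbation
theory \cite[Chapter VII]{Ka}, a simple eigenvalue of $q_i^H$ produces a simple
eigenvalue of $-\Delta_{g_A}$ for small $t\neq0$, whose eigenfunction converges to the
corresponding eigenvector. It therefore suffices to find $H$ such that, for both $i$,
the top eigenvalue of $q_i^H$ is simple, with an eigenvector arbitrarily close to
$\varphi_i$.

Let $\mathcal D_i$ be the convex set of positive semidefinite tensors
$\sum_jw_{ij}\otimes w_{ij}$ on $\mathcal E_i$ with $\sum_j\|w_{ij}\|_2^2=1$. The formula
$\sum_{i,j}T_i(w_{ij})|_B$ defines a linear map $\mathcal T$ on
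$\mathcal D_1\times\mathcal D_2$. Let
$P_*=(\varphi_1\otimes\varphi_1,\varphi_2\otimes\varphi_2)$. We claim that $P_*$ is the
only preimage of $\mathcal T(P_*)$.

Suppose that $\sum T_i(w_{ij})=\sum T_i(\varphi_i)$ on $B$. Both sides are
real-analytic outside a smaller closed ball, so the identity holds on all of $S^d$.
With $\sigma_i=\sum_jw_{ij}^2-\varphi_i^2$, it reads
\[
\sum_{i,j}dw_{ij}\otimes dw_{ij}-\sum_id\varphi_i\otimes d\varphi_i
=\frac{\lambda_1^2\sigma_1+\lambda_2^2\sigma_2}{d-2}\,g .
\]
Since $d\geq3$, at each point some unit vector is annihilated by both $d\varphi_i$.
Evaluating on it gives $\lambda_1^2\sigma_1+\lambda_2^2\sigma_2\geq0$. As
$\int\sigma_i=0$, this function vanishes identically. The trace of the left side is
$\frac12\Delta(\sigma_1+\sigma_2)+\lambda_1^2\sigma_1+\lambda_2^2\sigma_2$. So
$\sigma_1+\sigma_2$ is harmonic, and hence zero. Because $\lambda_1\neq\lambda_2$, we
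conclude that $\sigma_1=\sigma_2=0$.

In particular, $w_{ij}$ vanishes on the nodal set of $\varphi_i$. On a nodal domain of
$\varphi_i$, the number $\lambda_i^2$ is the first Dirichlet eigenvalue, which is
simple. So $w_{ij}$ is a multiple of $\varphi_i$ there, and then everywhere by unique
continuation. This proves the claim.

Since $P_*$ is an extreme point of $\mathcal D_1\times\mathcal D_2$, the claim shows
that $\mathcal T(P_*)$ is an extreme point of the image, a finite-dimensional compact
convex set. By Straszewicz's theorem \cite[Theorem 18.6]{Ro}, every extreme point of
such a set is a limit of exposed points. By compactness and the claim, the preimages
of these exposed points shrink to $P_*$.

Every linear functional on the span of the image is integration against some $H$ as
above. The preimage of the point exposed by $H$ consists of all pairs of tensors
supported on the top eigenspaces of $q_1^H$ and $q_2^H$. When this preimage is close to
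$P_*$, both top eigenspaces are one-dimensional and close to $\R\varphi_i$, as required.
\end{proof}

\end{document}
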